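\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\id}{{\sf id}}
\newcommand{\dom}{{\sf dom}}
\newcommand{\cod}{{\sf cod}}
\newcommand{\cmp}{{\sf cmp}}
\newcommand{\fst}{{\sf fst}}
\newcommand{\snd}{{\sf snd}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\eqdef}{=_{\rm def}}
\newcommand{\iffdef}{\;\Longleftrightarrow_{\rm def}\;}

\begin{document}

\title{Comparing categories of sets and setoids in type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palmgren and Wilander proved, in intensional Martin-L\"of type theory, that the
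category of setoids indexed by Aczel's iterative sets is isomorphic to the
category of sets and functional relations inside Aczel's model of CZF. We give a
short and complete proof. It rests on a single criterion for a relation, which
need not be a set, to be the graph of a given function. Four instances of the
criterion yield the isomorphism, and at the same time construct the identities
and composites of the internal category. The category laws for setoids then come
out as a consequence. No function sets are formed, and the coherence laws for
transport functions are not used.
\end{abstract}

\maketitle

\section{Introduction}

In intensional Martin-L\"of type theory (MLTT) it takes some effort to provide a
category of setoids with an equality on objects. One way is to start from a
family $F$ of setoids over a setoid $A$, and to use the transport functions of
$F$ for comparing and composing arrows whose endpoints are equal in $A$. This
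gives the category $\CC(A,F)$ of \cite{P12,W}. Aczel's type $V$ of iterative sets
\cite{A} carries such a family $\bar R$. It is also a model of constructive set
theory (CZF), and so has an internal category $\VV$ of sets. The main theorem of
Palmgren and Wilander \cite[Theorem 5.5]{PW} states that $\CC(V,\bar R)$ and
$\VV$ are isomorphic.

In this paper we give a simpler proof of that theorem, in the same type theory.
The idea is to avoid calculating with graphs. A single-valued relation with
domain contained in that of a function $f$ is the graph of $f$ as soon as it
relates each argument to its value (Lemma \ref{key}). This test makes sense
before one knows that the relation is a set, and a relation that passes it is
thereby shown to be one. Applied to four relations, it proves that every arrow of
$\VV$ is a graph, that the two equalities of arrows agree, and that identities
and composites exist in $\VV$ and are preserved (Proposition \ref{four}).
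Sections \ref{setoids}--\ref{two} recall the definitions, and the proof is in
Section \ref{graphs}. We use no result of \cite{PW}; in particular we do not
assume that either structure is a category.

The isomorphism itself, which sends a function to its graph, is that of
\cite{PW}. There the verification is left to the reader and to a Coq
development. The closest written-out argument that we know is Palmgren's proof
\cite{P13} that $\CC(A,F)$ is isomorphic to a category of functional relations on
the sum of the family. The reasoning of Lemma \ref{key} occurs at one step of
that proof, and is a form of the familiar fact that an inclusion between maps is
an equality (cf.\ \cite[Chapter 2]{FS}). Our contribution is to reduce the
remaining verifications to it. The passage from sets to setoids is used again in
\cite{P19}, and a related category of iterative sets is studied, assuming
univalence, in \cite{GGMS}. Section \ref{remarks} compares the proofs and notes
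two extensions.

\section{Setoids and categories} \label{setoids}

We work in MLTT with W-types and one universe $(U,T)$. Propositions are types and
$\exists$ is $\Sigma$, so a proof of $(\forall i)(\exists j)P(i,j)$ yields, by
projection, a function $f$ with $(\forall i)P(i,f(i))$.

A \emph{setoid} is a type with an equivalence relation, called its equality. A
function between setoids is \emph{extensional} if it preserves equality. If a
function is surjective, and both preserves and reflects equality, then choosing
preimages gives an extensional inverse. We call such a function a
\emph{bijection}.

A \emph{family of setoids} over a setoid $A$ gives a setoid $F(a)$ for each
$a:A$, and an extensional \emph{transport function} $F(p):F(a)\to F(b)$ for each
$p:a=_Ab$. The following must hold pointwise.
\begin{itemize}
\item[(F1)] $F(p)$ is the identity for $p:a=_Aa$.
\item[(F2)] $F(p)=F(q)$ for $p,q:a=_Ab$.
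\item[(F3)] $F(q)\circ F(p)=F(r)$ for $p:a=_Ab$, $q:b=_Ac$ and $r:a=_Ac$.
\end{itemize}

As in \cite[Section 4]{PW}, a \emph{category} $\DD$ has setoids $\DD_0$, $\DD_1$,
$\DD_2$ of objects, arrows and composable pairs, and extensional operations
$$\id:\DD_0\to\DD_1,\qquad \dom,\cod:\DD_1\to\DD_0,\qquad
\fst,\snd,\cmp:\DD_2\to\DD_1.$$
Its axioms may be grouped as follows.
\begin{itemize}
\item[(C1)] $(\fst,\snd)$ is a bijection from $\DD_2$ onto the pairs of arrows
$(u,v)$ with $\cod(u)=\dom(v)$.
\item[(C2)] $\id(a)$ goes from $a$ to $a$, and $\cmp(w)$ goes from
$\dom(\fst(w))$ to $\cod(\snd(w))$.
\item[(C3)] Composition is associative and has the arrows $\id(a)$ as units.
\end{itemize}
An \emph{isomorphism} of categories is a triple of bijections commuting with the
six operations. The inverse bijections then commute with the operations too.

\section{Iterative sets and their setoids} \label{sets}

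\subsection{Sets, pairs and relations}

The elements of $V$, called \emph{sets}, are the well-founded trees $\sup(c,e)$
with $c:U$ and $e:T(c)\to V$. For $a\eqdef\sup(c,e)$ we write $\bar a$ for $c$
and $a_i$ for $e(i)$, and call $i:T(\bar a)$ an \emph{index} of $a$. By
W-elimination any given set may be assumed to have this form. Equality, defined
by recursion, and membership are given by
\begin{align*}
a=b &\iffdef (\forall i)(\exists j)\,a_i=b_j\;\land\;(\forall j)(\exists i)\,a_i=b_j,\\
x\in a &\iffdef (\exists i)\,x=a_i.
\end{align*}
From now on $=$ between sets always has this meaning. The only result that we
quote is that it is an equivalence relation \cite{A}.

Let $\{x,y\}$ be the tree with branches $x$ and $y$, indexed by the two-element
type, and put $\pair xy\eqdef\{\{x,x\},\{x,y\}\}$. We have the standard facts:
\begin{itemize}
\item[(S1)] Membership respects equality, and $a=b$ iff $a$ and $b$ have the same
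members.
\item[(S2)] $\pair xy=\pair{x'}{y'}$ iff $x=x'$ and $y=y'$.
\end{itemize}
Indeed, (S1) holds because $a=b$ says that every $a_i$ is in $b$ and every $b_j$
is in $a$. It gives (S2) from right to left. Suppose conversely that the pairs
are equal. Since $x$ is the only set lying in all members of $\pair xy$, we get
$x=x'$. Since $y$ lies in some member, $y=x'$ or $y=y'$; symmetrically $y'=x$ or
$y'=y$. In each case $y=y'$.

A \emph{relation} is a family of propositions $\rho(x,y)$, for $x,y:V$, that
respects equality. Its values need not lie in $U$. Two relations \emph{coincide}
if they hold of the same $x,y$. Each set $r$ gives a relation
$r(x,y)\iffdef\pair xy\in r$. Call $r$ a \emph{set of pairs} if each of its
members is equal to some $\pair xy$. Then (S1) gives:
\begin{itemize}
\item[(S3)] Two sets of pairs are equal iff their relations coincide.
\end{itemize}

\subsection{The setoid of a set}

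Let $\bar R(a)$ be the type of indices of $a$, with $i$ and $j$ regarded as equal
when $a_i=a_j$. For $p:a=b$ the transport function $\bar R(p)$ sends $i$ to
$i\cdot p\eqdef\pi_1(\pi_1(p)(i))$. The term $\pi_2(\pi_1(p)(i))$ proves
\begin{equation} \label{transport}
a_i=b_{i\cdot p},
\end{equation}
so $\bar R(p):\bar R(a)\to\bar R(b)$ is extensional. This equation is all that we
need to know about transport. (It is also used in \cite{PW}; compare the
coherence law for the displayed setoids of \cite{Pi}.)

\section{The two categories} \label{two}

We recall the data of the two categories from \cite{PW}. Their laws are proved in
Theorem \ref{main}. In both cases the setoid of objects is $(V,=)$.

\subsection{Setoids and functions}

An arrow of $\CC\eqdef\CC(V,\bar R)$ is a triple $\ff=(a,b,f)$, where
$f:\bar R(a)\to\bar R(b)$ is extensional. Its domain is $a$ and its codomain is
$b$. For $\bg=(c,d,g)$ we put $\ff\sim\bg$ if there are $p:a=c$ and $q:b=d$ such
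that $\bar R(q)\circ f$ and $g\circ\bar R(p)$ agree pointwise, that is,
\begin{equation} \label{square}
(\forall i)\; d_{f(i)\cdot q}=d_{g(i\cdot p)}.
\end{equation}
A composable pair is a triple $(\ff,\bg,p)$ with $p:b=c$. Its first two
components are $\fst$ and $\snd$, and two such triples are equal when these
components are related by $\sim$. Finally,
$$\id(a)\eqdef(a,a,\lambda i.\,i),\qquad
\cmp(\ff,\bg,p)\eqdef(a,d,\lambda i.\,g(f(i)\cdot p)).$$

\subsection{Sets and functional relations}

An arrow of $\VV$ is a set $u$, together with a proof that
$u=\pair{\pair ab}r$ for some sets $a,b,r$ satisfying
\begin{itemize}
\item[(R1)] each member of $r$ is equal to $\pair xy$ for some $x\in a$ and
$y\in b$;
\item[(R2)] for each $x\in a$ there is $y\in b$ with $r(x,y)$;
\item[(R3)] $r(x,y)$ and $r(x,y')$ imply $y=y'$.
\end{itemize}
We call $a$ the domain, $b$ the codomain and $r(\cdot,\cdot)$ the relation of
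$u$. A composable pair is a set $w$, together with arrows $u=\fst(w)$ and
$v=\snd(w)$ and proofs of $w=\pair uv$ and $\cod(u)=\dom(v)$. Arrows and
composable pairs are compared by equality of their underlying sets. By (S2) and
(S3),
\begin{equation} \label{determined}
\text{two arrows are equal iff their endpoints are equal and their relations coincide.}
\end{equation}

The identity $\id(a)$ is the arrow from $a$ to $a$ with relation
$$\Delta_a(x,y)\iffdef x\in a\land x=y.$$
If $u$ and $v$ are composable, with relations $r$ and $s$, their composite is the
arrow from $\dom(u)$ to $\cod(v)$ with relation
$$(s\circ r)(x,z)\iffdef(\exists y)\bigl(r(x,y)\land s(y,z)\bigr).$$
By (\ref{determined}) these descriptions fix the two operations up to equality,
so it does not matter how the sets are constructed. That they exist is part of
Proposition \ref{four}.

\section{From functions to graphs} \label{graphs}

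\subsection{Recognizing a graph}

For an arrow $\ff=(a,b,f)$ of $\CC$ put
$$\gamma_\ff\eqdef\sup(\bar a,\lambda i.\,\pair{a_i}{b_{f(i)}}),\qquad
G(\ff)\eqdef\pair{\pair ab}{\gamma_\ff}.$$
By (S2),
\begin{equation} \label{graph}
\gamma_\ff(x,y)\iff(\exists i)\bigl(x=a_i\land y=b_{f(i)}\bigr).
\end{equation}
Conditions (R1) and (R2) hold for $\gamma_\ff$ by construction, and (R3) is the
extensionality of $f$. So $G(\ff)$ is an arrow of $\VV$ from $a$ to $b$.

Call a relation $\rho$ a \emph{partial map on $a$} if it is single-valued, as in
(R3), and $\rho(x,y)$ implies $x\in a$. The relation of any arrow of $\VV$ with
domain equal to $a$ is an example.

\begin{lem} \label{key}
Let $\ff=(a,b,f)$ be an arrow of $\CC$ and $\rho$ a partial map on $a$. Then
$\rho$ coincides with $\gamma_\ff$ iff $\rho(a_i,b_{f(i)})$ holds for all $i$.
\end{lem}

\begin{proof}
Necessity is clear from (\ref{graph}). If the condition holds, then
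$\gamma_\ff(x,y)$ implies $\rho(x,y)$, again by (\ref{graph}). If $\rho(x,y)$,
then $x=a_i$ for some $i$, and $y=b_{f(i)}$ because $\rho$ is single-valued. So
$\gamma_\ff(x,y)$.
\end{proof}

\subsection{The isomorphism}

\begin{prop} \label{four}
Let $\ff=(a,b,f)$ and $\bg=(c,d,g)$ range over the arrows of $\CC$.
\begin{itemize}
\item[(a)] Every arrow of $\VV$ is equal to some $G(\ff)$.
\item[(b)] $\ff\sim\bg$ iff $G(\ff)=G(\bg)$.
\item[(c)] $G(\id(a))$ has relation $\Delta_a$.
\item[(d)] For $p:b=c$, the arrow $G(\cmp(\ff,\bg,p))$ has relation
$\gamma_\bg\circ\gamma_\ff$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\pair{\pair ab}r$ be an arrow. From (R2) we get
$(\forall i)(\exists j)\,r(a_i,b_j)$, and hence a function $f$ with
$r(a_i,b_{f(i)})$ for all $i$. It is extensional by (R3). Apply the lemma to $r$,
and use (\ref{determined}).

(b) Either side provides proofs $p:a=c$ and $q:b=d$, so fix any such proofs. The
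relation $\gamma_\bg$ relates $c_{i\cdot p}$ to $d_{g(i\cdot p)}$ and to nothing
else. Using this and then (\ref{transport}),
$$d_{f(i)\cdot q}=d_{g(i\cdot p)}
\iff\gamma_\bg(c_{i\cdot p},d_{f(i)\cdot q})
\iff\gamma_\bg(a_i,b_{f(i)}).$$
Apply the lemma to $\gamma_\bg$: it shows that (\ref{square}) holds iff
$\gamma_\bg$ coincides with $\gamma_\ff$. By (\ref{determined}) this means
$G(\ff)=G(\bg)$.

(c) Apply the lemma to $\Delta_a$, a partial map on $a$ that relates $a_i$ to
$a_i$.

(d) Apply the lemma to $\gamma_\bg\circ\gamma_\ff$. This is a partial map on $a$,
since $\gamma_\ff$ is one and $\gamma_\bg$ is single-valued. It relates $a_i$ to
$d_{g(f(i)\cdot p)}$, by way of $b_{f(i)}=c_{f(i)\cdot p}$.
\end{proof}

\begin{thm} \label{main}
$\bar R$ is a family of setoids over $V$, both $\CC(V,\bar R)$ and $\VV$ are
categories, and they are isomorphic.
\end{thm}

\begin{proof}
By (b), $\sim$ is an equivalence relation, and by (a) and (b), $G$ is a bijection
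$\CC_1\to\VV_1$. It preserves domains and codomains. By (S2), therefore,
$(\ff,\bg,p)\mapsto\pair{G(\ff)}{G(\bg)}$ is a bijection $\CC_2\to\VV_2$
commuting with $\fst$ and $\snd$. Since every composable pair of $\VV$ arises in
this way, (c) and (d) show that the identities and composites of $\VV$ exist and
that $G$ preserves them. Together with the identity on objects, we have three
bijections commuting with all six operations.

It remains to check the laws, and thanks to the bijections it suffices to do so
in $\VV$. There, extensionality of the operations, (C1) and (C2) follow from the
definitions, (S2) and (\ref{determined}). By (\ref{determined}), (C3) concerns
only relations. The unit laws hold because, for an arrow from $a$ to $b$,
$r(x,y)$ implies $x\in a$ and $y\in b$. Associativity holds because either
bracketing of $t\circ s\circ r$ relates $x$ to $x'$ iff
$(\exists y,z)(r(x,y)\land s(y,z)\land t(z,x'))$.

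Finally, by (\ref{transport}), any composite of transport functions from
$\bar R(a)$ to $\bar R(c)$, including the empty composite, sends $i$ to an index
$k$ with $c_k=a_i$. Any two such composites thus agree pointwise, which gives
(F1)--(F3).
\end{proof}

\section{Remarks on the proof and extensions} \label{remarks}

In \cite{PW} the theorem comes after several separate developments. It is checked
that $\bar R$ satisfies (F1)--(F3), and that any such family gives a category.
The internal category is obtained by interpreting the usual constructions of CZF.
Functions are matched with functional relations through the function set $b^a$,
which requires a code in $U$ for the type of extensional functions. The
bijections and the functor laws then remain to be verified. In the analogous
proof of \cite{P13}, graphs are compared by changing variables along transport
functions, and functors in both directions are shown to be well defined and to
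preserve the operations.

Here the function set, the separate construction of relational composites, the
category laws with transport functions and the verification of an inverse functor
have all disappeared. Only (S1), (S2) and the constructor $\sup$ are needed from
the model, and (F1)--(F3) are proved last, without having been used. This
comparison is with the written arguments. We have not examined the Coq
development of \cite{PW}, and the present proof has not been machine checked.

\begin{rem}
Induction on trees enters only in setting up the equality of $V$. The proof
therefore applies also to the universe $V(M)$ with atoms of
\cite[Section 5.1]{PW}. One takes as objects, and as the components $r$ of
arrows, only elements of the form $\sup(c,e)$. For these (S1) and (S3) hold,
while (S2) holds for all elements.
\end{rem}

\begin{rem}
The same argument proves the theorem of \cite{P13}. Given a family $F$ over $A$,
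replace $V$, as the range of $x$ and $y$, by the sum of the family. This is the
setoid of pairs $a_i\eqdef(a,i)$ with $i:F(a)$, where $a_i=b_j$ iff $F(p)(i)$
equals $j$ for some $p:a=_Ab$. Then (\ref{transport}) holds, and $a_i=a_j$ is the
equality of $F(a)$. Read $x\in a$ as $(\exists i)\,x=a_i$, take (\ref{graph}) as
the definition of $\gamma_\ff$, and use triples consisting of two objects and a
total functional relation as arrows, with (\ref{determined}) as their equality.
Lemma \ref{key} and Proposition \ref{four} are then proved as above.
\end{rem}

\end{document}
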